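\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Full tomography of any number of twin-atom pairs in a double-well potential with four settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two twin-atom beams in a double-well potential, each containing an arbitrary number of bosons. A measurement setting consists of a bias pulse and a tunneling pulse, common to all atoms, followed by atom-resolved momentum imaging. Four settings were previously proposed for the tomography of a single pair. We prove that four fixed settings determine the state of any number of pairs, pure or mixed. Neither the identification of partners nor a high detection efficiency is required. We also find the exact minimal number of settings: it is two if one beam is empty, three if the smaller beam holds one atom, and four otherwise. Rotating the two beams independently cannot lower these numbers.
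\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Collisions in a Bose-Einstein condensate produce beams of twin atoms \cite{Bucker2011}. When the emission takes place in a double-well potential, each atom carries a qubit spanned by the localized states $|L\rangle$ and $|R\rangle$, and the two beams can be entangled. Bonneau, Munro, Nemoto and Schmiedmayer showed how to characterize a single such pair \cite{Bonneau2018}. Their tomography uses four settings: one position measurement, one momentum measurement, and two momentum measurements preceded by a rotation of the qubits.

Actual sources often emit many pairs. The interference experiment of Ref.~\cite{Borselli2021} had ten pairs per run on average, and its fringe contrast of about 3\% was attributed to this number. One can reduce the emission rate and post-select single pairs, but this discards the runs that carry the most entanglement.

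We therefore consider $N_1$ bosons in beam 1 and $N_2$ in beam 2, occupying the same four modes $|L\rangle_1$, $|R\rangle_1$, $|L\rangle_2$, $|R\rangle_2$ as in Ref.~\cite{Bonneau2018}. The Hilbert space is
\begin{equation}
\mathcal H=\mathrm{Sym}^{N_1}(\mathbb C^2)\otimes \mathrm{Sym}^{N_2}(\mathbb C^2),
\end{equation}
and a state has $(N_1+1)^2(N_2+1)^2-1$ real parameters. We call \emph{setting} a rotation of the qubits followed by atom-resolved imaging in position or in momentum. Interactions are neglected during the measurement. We prove that, for $N_1+N_2\geq1$, the smallest number of settings that determines every state of $\mathcal H$ is
\begin{equation}
\label{eq:main}
K_{\min}=
\begin{cases}
2 & \text{if } \min(N_1,N_2)=0,\\
3 & \text{if } \min(N_1,N_2)=1,\\
4 & \text{if } \min(N_1,N_2)\geq 2.
\end{cases}
\end{equation}
These values are reached with global rotations, identical for both beams, and one explicit list of four settings serves for all atom numbers at once.

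The position and momentum correlations of Ref.~\cite{Bonneau2018} were measured for two fermions in Ref.~\cite{Bergschneider2019}. Euler and G\"arttner extended the approach to lattices and to several atoms per species, obtaining bounds on a fidelity rather than the state \cite{Euler2023}. Full tomography of $N$ bosons in two modes is usually based on rotations and population measurements, and then requires $2N+1$ settings \cite{Newton1968,Walser1997,Banchi2018}. For two beams this method needs at least $(2N_1+1)(2N_2+1)$ settings, that is 441 for ten pairs, and it fails altogether with global rotations (Sec.~\ref{sec:lower}). A single setting can suffice if the measurement itself is changed, by detecting between the near and far fields \cite{Taguchi2008}, by adding modes \cite{Banchi2018}, or by measuring position and momentum jointly \cite{Yang2026}. Here we keep the operations and the detection of Ref.~\cite{Bonneau2018}.

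The first line of Eq.~(\ref{eq:main}) also follows from a theorem of Jezernik and \v{S}penko on irreducible representations of $\mathrm{SL}_2(\mathbb C)$ \cite{Jezernik2025}. Like theirs, our proof degenerates the problem to one of polynomial interpolation. Two beams under global rotations form a reducible representation, which their theorem does not cover. To our knowledge the result for two beams is new.

In Sec.~\ref{sec:info} we determine what one setting measures. The lower bounds are derived in Sec.~\ref{sec:lower} and the matching protocol in Sec.~\ref{sec:tom}. We discuss the entanglement that becomes accessible in Sec.~\ref{sec:ent}, and losses and other imperfections in Sec.~\ref{sec:xp}.

\section{Information contained in many-atom correlations}
\label{sec:info}

Let $\sigma=(\sigma_x,\sigma_y,\sigma_z)$ be the Pauli matrices of one atom, with $\sigma_z=|L\rangle\langle L|-|R\rangle\langle R|$. For an operator $X$ on $\mathcal H$, vectors $u,v\in\mathbb R^3$, and $0\le a\le N_1$, $0\le b\le N_2$, we define
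\begin{equation}
T^X_{ab}(u,v)=\Tr\left[X\,(u\cdot\sigma)^{\otimes a}\otimes(v\cdot\sigma)^{\otimes b}\right].
\end{equation}
The Pauli matrices act on $a$ atoms of beam 1 and $b$ atoms of beam 2, and the identity acts on the others. By exchange symmetry the choice of atoms is irrelevant. The coefficients of the polynomials $T^X_{ab}$ are, up to multinomial factors, the traces of $X$ with all products of Pauli matrices. They therefore determine $X$.

\subsection{Correlations in momentum: Planes}

The two modes have momentum wave functions $e^{\mp i\kappa p}\mathcal A(p)$, where $\kappa$ is set by the distance between the wells. The detection of an atom at momentum $p$ is described by
\begin{equation}
\label{eq:E}
E(p)=|\mathcal A(p)|^2\left[\openone+\cos(2\kappa p)\,\sigma_x-\sin(2\kappa p)\,\sigma_y\right].
\end{equation}
Before detection, a bias pulse of phase $\phi$ and a tunneling pulse of angle $\theta$ apply $U=e^{-i\theta\sigma_x/2}e^{-i\phi\sigma_z/2}$ to each atom. Then $U^\dagger\sigma_zU=n\cdot\sigma$, with
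\begin{equation}
\label{eq:n}
n=(\sin\theta\sin\phi,\ \sin\theta\cos\phi,\ \cos\theta).
\end{equation}
The joint distribution of all momenta is
\begin{equation}
G(p_1,\dots,p_{N_1+N_2})=\Tr\Big[\rho\,\bigotimes_j U^\dagger E(p_j)U\Big].
\end{equation}
The three functions of $p$ in Eq.~(\ref{eq:E}) are linearly independent, and so are their products over the atoms. Knowing $G$ is thus equivalent to knowing the mean values of all products of $\openone$, $U^\dagger\sigma_xU$ and $U^\dagger\sigma_yU$. In other words, \emph{a momentum setting measures exactly the restrictions of all $T^\rho_{ab}$ to $P\times P$, where $P$ is the plane orthogonal to $n$.}

If the two beams are rotated differently, $P\times P$ becomes a product $P\times P'$ of two planes. For a position measurement, the plane is replaced by the line along $n$. Since every line lies in a plane, a position setting never reveals more than a suitable momentum setting.

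\subsection{Bose symmetry: Harmonic polynomials}

Two atoms of the same beam are in a symmetric state, on which $\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha=\openone$. Taking the Laplacians with respect to $u$ and $v$ gives
\begin{equation}
\label{eq:lap}
\begin{split}
\Delta_uT^X_{ab}&=a(a-1)\,T^X_{a-2,b},\\
\Delta_vT^X_{ab}&=b(b-1)\,T^X_{a,b-2}.
\end{split}
\end{equation}
Let $\Y_a$ be the space of complex homogeneous harmonic polynomials of degree $a$ in three variables. Its dimension is $2a+1$. Given $K$ settings, we call a polynomial $f(u,v)\in\Y_a\otimes\Y_b$ \emph{invisible} if it is nonzero and vanishes on all the sets $P_k\times P'_k$, $k=1,\dots,K$.

Suppose that two different states give the same data, and let $X$ be their difference. Choose a nonzero $T^X_{ab}$ with $a+b$ minimal. By Eq.~(\ref{eq:lap}) it belongs to $\Y_a\otimes\Y_b$, so it is invisible.

Conversely, let $f$ be invisible, with $a\le N_1$ and $b\le N_2$. Then $(a,b)\neq(0,0)$, and by taking a real or imaginary part we may assume that $f$ is real. With $\Pi_m=(\openone+m\cdot\sigma)/2$, define
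\begin{equation}
X=\int_{S^2}\!dm\int_{S^2}\!dm'\,f(m,m')\;\Pi_m^{\otimes N_1}\otimes\Pi_{m'}^{\otimes N_2}.
\end{equation}
For $g\in\Y_a$, the Funk-Hecke formula reads
\begin{equation}
\int_{S^2} dm\, g(m)\,(u\cdot m)^{a'}=c_{a'a}\,|u|^{a'-a}g(u),
\end{equation}
where $c_{a'a}\ne0$ exactly when $a'-a$ is even and non-negative. Hence
\begin{equation}
T^X_{a'b'}=c_{a'a}\,c_{b'b}\,|u|^{a'-a}|v|^{b'-b}f(u,v).
\end{equation}
The operator $X$ is therefore Hermitian, traceless and nonzero, and it does not contribute to the data. For small $\epsilon$, the two states $\openone/\dim\mathcal H\pm\epsilon X$ cannot be distinguished.

We have obtained the following criterion: \emph{a list of settings determines every state of $\mathcal H$ if and only if there is no invisible polynomial with $a\le N_1$ and $b\le N_2$.} In that case the reconstruction is linear. Proceeding by increasing $a+b$, one finds $T^\rho_{ab}$ as the unique solution of Eq.~(\ref{eq:lap}) that has the measured restrictions.

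\section{Lower bounds on the number of settings}
\label{sec:lower}

Consider first position measurements alone. Each setting imposes one linear condition $f(n_k,n_k')=0$ on $\Y_{N_1}\otimes\Y_{N_2}$, so at least $(2N_1+1)(2N_2+1)$ settings are needed. If the rotations are global and both beams are occupied, $f=u_xv_y-u_yv_x$ is invisible for any number of settings.

We now allow momentum measurements and independent rotations of the beams. As explained above, we may assume that all settings are momentum settings. Let $n_k$ and $n'_k$ be the normals of $P_k$ and $P'_k$.

One setting misses $f=n_1\cdot u$ and $f=n_1'\cdot v$. Two settings miss $f=(n_1\cdot u)(n'_2\cdot v)$, and so do not suffice when $N_1,N_2\geq1$.

For three settings we use $a=b=2$. The elements of $\Y_2$ vanishing on $P_k$ are the products $(n_k\cdot u)(m\cdot u)$ with $m\cdot n_k=0$. They form a space of dimension 2. Since $3\times2>\dim\Y_2=5$, there are $g_1,g_2,g_3\in\Y_2$, not all zero, such that $g_k$ vanishes on $P_k$ and $g_1+g_2+g_3=0$. Choose $h_1,h_2,h_3$ in the same way for the planes $P'_k$, and set
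\begin{equation}
f=g_1(u)h_2(v)-g_2(u)h_1(v).
\end{equation}
This polynomial vanishes on $P_1\times P'_1$ and on $P_2\times P'_2$. It also vanishes on $P_3\times P'_3$, where $g_2=-g_1$ and $h_2=-h_1$. If $g_1$ and $g_2$ are linearly independent, then $f\ne0$, and $f$ is invisible.

Otherwise all $g_k$ are multiples of one polynomial $g\neq0$. At least two of them are nonzero, so $g$ vanishes on two of the planes $P_k$. Then $g(u)h(v)$ is invisible for any nonzero $h\in\Y_2$ that vanishes on the plane $P'_k$ of the remaining setting. Three settings thus never suffice when $N_1,N_2\ge2$. This proves the three lower bounds in Eq.~(\ref{eq:main}).

\section{Full tomography method}
\label{sec:tom}

Our protocol uses one tunneling angle $\theta\in(0,\pi/2)$ and the four bias phases
\begin{equation}
\label{eq:settings}
\phi_k=(k-1)\,\pi/2,\qquad k=1,\dots,4,
\end{equation}
each followed by momentum imaging. We keep the first $K=K_{\min}$ of these settings. With $t=\tan\theta$, Eq.~(\ref{eq:n}) gives the planes
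\begin{equation}
\label{eq:planes}
P_k(t):\quad u_z=-t\,(u_x\sin\phi_k+u_y\cos\phi_k).
\end{equation}
This equation defines planes of $\mathbb C^3$ for any complex $t$, and the notion of an invisible polynomial extends to them. We first exclude invisible polynomials at the unphysical value $t=i$, and then return to real $t$.

\subsection{A counting condition}

Let $f\in\Y_a\otimes\Y_b$ be invisible. Write
\begin{equation}
f(u,v)=\sum_{j=1}^r g_j(u)\,h_j(v)
\end{equation}
with $r\geq1$ minimal. The $g_j$ then form a basis of a space $W\subset\Y_a$, and the $h_j$ form a basis of a space $W'\subset\Y_b$. For any such space, let $d_k(W)$ be the dimension of the subspace of its elements that vanish on $P_k$.

As $u$ runs over $P_k$, the vectors $(g_1(u),\dots,g_r(u))$ span a subspace of $\mathbb C^r$ of dimension $r-d_k(W)$. Similarly, the vectors $(h_1(v),\dots,h_r(v))$ span a subspace of dimension $r-d_k(W')$. Since $f$ vanishes on $P_k\times P_k$, these subspaces are orthogonal for the nondegenerate bilinear form $\sum_jx_jy_j$. Their dimensions add up to at most $r$, so $d_k(W)+d_k(W')\ge r$. Summing over the settings gives
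\begin{equation}
\label{eq:count}
\sum_{k=1}^K d_k(W)+\sum_{k=1}^K d_k(W')\ \ge\ Kr .
\end{equation}
For $K=4$ this is impossible if every nonzero subspace $W$ of $\Y_a$ or of $\Y_b$ satisfies
\begin{equation}
\label{eq:stable}
\sum_k d_k(W)<2\dim W .
\end{equation}
The difference between the two sides is the defect known from the classification of quadruples of subspaces \cite{Gelfand1972}. Condition~(\ref{eq:stable}) involves only one beam at a time.

\subsection{Proof of the condition at $t=i$}

We use the spinor parametrization of null vectors,
\begin{equation}
\nu(z)=\big(1-z^2,\ i(1+z^2),\ 2z\big),\qquad \nu\cdot\nu=0 .
\end{equation}
The map $u\mapsto u\cdot\nu(z)$ is a bijection from $\mathbb C^3$ to the polynomials in $z$ of degree at most 2. For $z_k=e^{-i\phi_k}$ one has $\nu(z_k)=2z_k(i\sin\phi_k,\,i\cos\phi_k,\,1)$. The plane $P_k(i)$ therefore corresponds to the polynomials that vanish at $z_k$. The four points $z_k$ are distinct.

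To a linear functional $\lambda$ on the polynomials in $z$ of degree at most $2a$, we associate
\begin{equation}
g(u)=\lambda\big[(u\cdot\nu(z))^a\big],\qquad \hat g(x)=\lambda\big[(z-x)^{2a}\big].
\end{equation}
The polynomial $g$ is harmonic because $\nu\cdot\nu=0$. If $g=0$, choosing $u\cdot\nu(z)=(z-x)^2$ gives $\hat g=0$, and then $\lambda=0$. All three spaces have dimension $2a+1$. Thus $g\mapsto\hat g$ is a well-defined linear bijection from $\Y_a$ to the polynomials of degree at most $2a$.

Suppose that $g$ vanishes on $P_k(i)$. Choosing $u\cdot\nu(z)=(z-z_k)(z-x)$ gives
\begin{equation}
\lambda\big[(z-z_k)^a(z-x)^a\big]=0\quad\text{for all }x.
\end{equation}
Differentiating $j$ times at $x=z_k$, we find $\lambda[(z-z_k)^{2a-j}]=0$ for $j=0,\dots,a$. These numbers are proportional to the derivatives $\hat g^{(j)}(z_k)$. Hence \emph{$\hat g$ has a zero of order at least $a+1$ at $z_k$.}

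Now let $W\subset\Y_a$ have dimension $r\ge1$, and let $\hat W$ be its image. We count the zeros of the Wronskian $w$ of $\hat W$, as in the classical Pl\"ucker formula \cite{Eisenbud1983}. This polynomial is nonzero, and a change of basis only multiplies it by a constant. In a basis with distinct degrees $e_j\le2a$,
\begin{equation}
\label{eq:deg}
\deg w\le\sum_j e_j-\frac{r(r-1)}2\le r(2a+1-r).
\end{equation}
Next, choose a basis with distinct orders of vanishing $o_1<\dots<o_r$ at $z_k$. Then $w$ vanishes at $z_k$ to order at least $\sum_j(o_j-j+1)$. The terms of this sum are non-negative and non-decreasing in $j$. With $d_k=d_k(W)$, the last $d_k$ orders are at least $a+1$, so each of the last $d_k$ terms is at least $a+1-r+d_k$. The order of $w$ at $z_k$ is therefore at least $d_k(a+1-r+d_k)$.

Put $D=\sum_kd_k$. For at most four points, $\sum_kd_k^2\ge D^2/4$, and we obtain
\begin{equation}
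\deg w\ \ge\ D\,(a+1-r+D/4).
\end{equation}
Assume that $D\ge2r$. The last factor is then at least $a+1-r/2$, which is positive because $r\le2a+1$. It follows that $\deg w\ge r(2a+2-r)$, in contradiction with Eq.~(\ref{eq:deg}). Condition~(\ref{eq:stable}) thus holds at $t=i$, for every degree $a$ and every $K\le4$.

By Eq.~(\ref{eq:count}), four settings leave no invisible polynomial at $t=i$, whatever $a$ and $b$. For the two other cases we take $N_1\le N_2$. If $a=0$, all $d_k(W)$ vanish. If $a=1$ and $K=3$, then $\sum_kd_k(W)\le r$, because the three linear forms $\nu(z_k)\cdot u$ are independent. Hence, both for $K=2$, $a=0$ and for $K=3$, $a\le1$, Eq.~(\ref{eq:count}) would require $\sum_kd_k(W')\ge2r$. This again contradicts Eq.~(\ref{eq:stable}).

\subsection{Return to real angles}

The space $\Y_a\otimes\Y_b$ has a basis of polynomials with rational coefficients. Substituting Eq.~(\ref{eq:planes}) for $u$ and for $v$, the vanishing of $f$ on all $P_k(t)\times P_k(t)$ becomes a linear system
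\begin{equation}
M_{ab}(t)\,f=0 .
\end{equation}
Since $\sin\phi_k$ and $\cos\phi_k$ are integers, the entries of $M_{ab}(t)$ are polynomials in $t$ with rational coefficients. We have shown that $M_{ab}(i)$ has full column rank. One of its maximal minors is therefore a nonzero polynomial in $t$ with rational coefficients. Invisible polynomials can only occur at its roots, which are algebraic and finite in number.

With the criterion of Sec.~\ref{sec:info}, this gives our main result. \emph{For given $N_1$ and $N_2$, the first $K_{\min}$ settings of Eq.~(\ref{eq:settings}) determine every state of $\mathcal H$, for all but finitely many $\theta\in(0,\pi/2)$. If $\tan\theta$ is transcendental, this holds for all $N_1$ and $N_2$ simultaneously.} By Lindemann's theorem $e^{2i}$ is transcendental, and hence so is $\tan1$. One may therefore take
\begin{equation}
\theta=1\ \text{rad}.
\end{equation}
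Together with Sec.~\ref{sec:lower}, this proves Eq.~(\ref{eq:main}). The angle need not be tuned exactly: full rank is an open condition, so for bounded atom numbers all sufficiently close settings work as well.

\subsection{One and two pairs}

For a single pair, any three settings with linearly independent normals suffice. Indeed, any two vectors of the basis dual to $n_1,n_2,n_3$ lie in a common plane $P_k$. A linear or bilinear $f$ that vanishes on all $P_k\times P_k$ is thus zero. The three momentum settings of Ref.~\cite{Bonneau2018} have normals along $z$, $y$ and $x$, so the position measurement of that protocol can be omitted.

For two pairs we can find all exceptional angles. At $\theta=\pi/4$ one has $n_1\cdot n_3=n_2\cdot n_4=0$, and $(n_1\cdot u)(n_3\cdot u)(n_2\cdot v)(n_4\cdot v)$ is invisible. For every other $\theta\in(0,\pi/2)$, the normals span $\mathbb R^3$ and no two are parallel or orthogonal. We check that Eq.~(\ref{eq:stable}) then holds for $a\le2$.

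No nonzero element of $\Y_a$ vanishes on two of the planes, since $(n_j\cdot u)(n_k\cdot u)$ is not harmonic. Hence $d_j+d_k\le r$ for $j\ne k$, and Eq.~(\ref{eq:stable}) can only fail if all $d_k$ equal $r/2$. Three cases remain.

(i) If $a=1$ and $r=2$, the four normals would be coplanar.

(ii) If $a=2$ and $r=4$, identify $\Y_2$ with the traceless symmetric matrices, and take $S\neq0$ orthogonal to $W$ for the trace form. Then $m\cdot Sn_k=0$ whenever $m\cdot n_k=0$, so each $n_k$ is an eigenvector of $S$. Non-orthogonal eigenvectors share their eigenvalue. Thus $S$ is a multiple of the identity, and $S=0$.

(iii) If $a=2$ and $r=2$, then $W$ contains four pairwise non-proportional singular forms $(n_k\cdot u)(m_k\cdot u)$, with $m_k\cdot n_k=0$. The determinant is cubic on $W$, so it vanishes identically. A pencil of singular conics has a common singular point or a common line. A common singular point would be orthogonal to all $n_k$. A common factor $\ell\cdot u$ would make $\ell$ parallel or orthogonal to each $n_k$. Both are impossible.

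For two pairs, $\pi/4$ is therefore the only exceptional angle.

\section{Entanglement estimation}
\label{sec:ent}

An ideal source that emits $N$ pairs coherently into the two wells prepares
\begin{equation}
\begin{split}
|\Psi_N\rangle&\propto\big(\hat a_{1L}^\dagger\hat a_{2L}^\dagger+\hat a_{1R}^\dagger\hat a_{2R}^\dagger\big)^N|0\rangle\\
&\propto\sum_{j=0}^N|j,N-j\rangle_1\,|j,N-j\rangle_2 ,
\end{split}
\end{equation}
where the kets give the occupations of the two wells. This state has an entanglement entropy of $\log_2(N+1)$. Up to a rotation of one beam, it is the singlet of two spins $N/2$, for which one atom from each beam gives $\langle\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha\rangle=-(N+2)/N$. These two atoms are thus in a Werner state with singlet weight $(N+2)/3N$, whose concurrence \cite{Wootters1998} is $1/N$.

A two-atom reconstruction therefore finds less entanglement as more pairs are emitted. The four settings of Sec.~\ref{sec:tom} determine the whole state, and with it any measure of the entanglement between the beams, without assuming purity or closeness to $|\Psi_N\rangle$.

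\section{Proposed experimental implementation}
\label{sec:xp}

Bias and tunneling pulses are standard operations on a double well \cite{Berrada2013}. In each run one applies one of the four settings and records the momenta of all detected atoms, together with the beam to which they belong. No atom has to be matched with its partner.

\emph{Number fluctuations and losses.} Let $\rho$ be any state of the four modes, with no bound on the atom number. Let $\bar\rho$ be its part that is block diagonal in $(N_1,N_2)$. This is the only part accessible to measurements that conserve these numbers. Suppose that atoms are detected independently, with known efficiencies $\eta_1,\eta_2>0$ that depend only on the beam. This is equivalent to a loss channel $\Lambda$ acting before the rotation.

Sort the runs by the detected atom numbers. At $\theta=1$ rad the same four settings are complete in every sector, so the data determine all diagonal blocks of $\Lambda(\rho)$. Losses commute with phase shifts, so these blocks form $\Lambda(\bar\rho)$. Finally, $\Lambda$ is injective: it rescales the arguments of the characteristic function by $\sqrt{\eta_1}$ and $\sqrt{\eta_2}$ and multiplies it by a Gaussian. \emph{The four settings therefore determine $\bar\rho$ at any nonzero detection efficiency, without post-selection.}

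\emph{Test of the four-mode hypothesis.} If the atoms of a beam occupy several longitudinal modes, the state of their qubits is invariant under permutations but need not lie in $\mathcal H$. The data reveal this. A quadratic form is fixed by its restrictions to three distinct planes, so for $N_1\geq2$ three settings give $T^\rho_{20}$ without using Eq.~(\ref{eq:lap}). Set $\tau=\frac12\Delta_uT^\rho_{20}$. The total spin of beam 1 satisfies
\begin{equation}
\langle J^2\rangle=\tfrac34N_1+\tfrac14N_1(N_1-1)\,\tau .
\end{equation}
The two largest eigenvalues of $J^2$ differ by $N_1$. The weight of the state outside the symmetric subspace of beam 1 is therefore at most $(N_1-1)(1-\tau)/4$. The same holds for beam 2.

\emph{Resolution and statistics.} We only used the linear independence of the three functions in Eq.~(\ref{eq:E}). It is preserved, for instance, by a known Gaussian blur of any width. There then exist bounded functions $s_x$ and $s_y$ with $\int dp\,s_{x,y}(p)E(p)=\sigma_{x,y}$. Their products over distinct atoms are unbiased estimators of the measured correlations. At fixed atom numbers, the error of the linear reconstruction thus decreases as the inverse square root of the number of runs.

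We have not bounded the prefactor uniformly in $N_1$ and $N_2$, and we expect it to grow rapidly with the atom numbers and with the losses. Equation~(\ref{eq:main}) establishes optimality in the number of settings, not in the number of runs. For large beams one can stop the recursion at any order $(a,b)$, which yields the reduced state of $a+b$ atoms.

\section{Conclusion}

We have determined the minimal number of settings for the tomography of twin-atom beams in a double well. Four settings, as many as were proposed for one pair, are sufficient for any number of pairs and necessary from two pairs on. They require only global pulses and momentum imaging, and the same data test the hypothesis on the occupied modes.

Two beams are the most that global rotations can handle with this detection. With a third distinguishable beam, the correlation polynomial $u\cdot(v\times w)$ vanishes whenever its three arguments lie in one plane, so the corresponding spin chirality escapes every setting. How to choose the settings so as to minimize the number of runs remains open.

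\end{document}
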